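\documentclass[a4paper,reqno]{amsart}
\usepackage[allcolors=blue,colorlinks]{hyperref}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}

\newcommand{\ra}{\rightarrow}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\QHh}{\vec{\mathcal{H}}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ovp}{\bar{p}}
\newcommand{\ovU}{\overline{U}}
\newcommand{\spitz}[1]{\langle #1\rangle}

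\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Pinj}{Pinj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\matring}{M}
\DeclareMathOperator{\IE}{E}
\DeclareMathOperator{\PE}{PE}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{numb}[proposition]{\!\!}
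\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Pure-injective sheaves of irrational slope]{Pure-injective sheaves of irrational slope\\ over tubular and elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\XX$ be a weighted noncommutative regular projective curve of orbifold Euler characteristic zero over an arbitrary field, and let $K$ be its field of constants. Kussin and Laking determined the indecomposable pure-injective sheaves over $\XX$ of rational or infinite slope. We show that the pure-injective sheaves of any given irrational slope are parametrised by the injective modules over $\varinjlim\matring_{2^n}(K)$, with the minimal cotilting sheaf corresponding to the minimal injective cogenerator. They are also parametrised by the injective modules over the free algebra $K\spitz{x,y}$. Both bijections come from equivalences of categories modulo radicals. Finally, we prove that the heart at an irrational slope is never hereditary.
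\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\XX$ be a weighted noncommutative regular projective curve over a field $k$ whose orbifold Euler characteristic is zero. The basic examples are the elliptic curves and the tubular weighted projective lines. Every indecomposable object of $\Qcoh\XX$ has a slope in $\mathbb{R}\cup\{\infty\}$ (\cite{RR,AK}), so the indecomposable pure-injective sheaves can be studied one slope at a time.

Kussin and Laking \cite[Thm.~8.11]{KL} proved that those of rational or infinite slope are coherent, generic, Pr\"ufer or adic. For irrational $w$ they showed that there is a single equivalence class of cotilting sheaves of slope $w$, with a minimal representative $\bW_w$, and that the category $\Pinj(w)$ of pure-injective sheaves of slope $w$ equals $\Prod(\bW_w)$. They left open what the indecomposable objects of this category are, and which of them are summands of $\bW_w$.

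We give a parametrisation which depends neither on $w$ nor on the geometry of $\XX$. Let $K$ be the \emph{field of constants} of $\XX$, by which we mean the centre of the category $\coh\XX$. It is a finite extension of $k$, and it equals $k$ if $k$ is algebraically closed or if some coherent sheaf has endomorphism ring $k$ (Lemma~\ref{lem:centre}). Put
\[\Omega=\varinjlim\matring_{2^n}(K)=\matring_2(K)\otimes\matring_2(K)\otimes\cdots.\]

\begin{theorem*}[\ref{thm:main} and \ref{cor:list}]
For every irrational $w$ there are $K$-linear equivalences
\[\Pinj(w)/\rad\;\simeq\;\Inj(\Omega)/\rad\;\simeq\;\Inj(K\spitz{x,y})/\rad.\]
The first induces a bijection $Q\mapsto Q_w$ from the isomorphism classes of injective $\Omega$-modules to those of pure-injective sheaves of slope $w$, such that the following hold.
\begin{enumerate}
\item The indecomposable pure-injective sheaves of slope $w$ are the $Q_w$ with $Q$ indecomposable.
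\item The indecomposable summands of $\bW_w$ are the $Q_w$ with $Q$ the injective envelope of a simple module.
\end{enumerate}
\end{theorem*}

The bijection depends on choices, and it is not a list in terms of elementary invariants. The second equivalence shows what such a list would amount to: although $\coh\XX$ is tame, classifying the pure-injective sheaves of one irrational slope is the same problem as classifying the injective modules over the free algebra. The parametrisation does allow us to compute the basic invariants. We call $\End(E)/\rad\End(E)$ the \emph{residue algebra} of $E$.

\begin{corollary*}[\ref{cor:numbers}]
Let $w$ be irrational.
\begin{enumerate}
\item Up to isomorphism, $\bW_w$ has exactly $|k|^{\aleph_0}$ indecomposable summands. Their residue algebras are precisely the locally finite division $K$-algebras of countable dimension.
\item There are exactly $|k|^{\aleph_0}$ further indecomposable pure-injective sheaves of slope $w$.
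\item Every division $K$-algebra of countable dimension, and every countably generated field extension of $K$, is the residue algebra of an indecomposable pure-injective sheaf of slope $w$.
\item There is a non-zero superdecomposable pure-injective sheaf of slope $w$.
\end{enumerate}
\end{corollary*}

As suggested in \cite{KL}, we work in the tilted heart $\QHh\spitz{w}$, a Grothendieck category whose injective objects form $\Pinj(w)$. The main theorem follows by a Cantor--Bernstein argument from a statement about the whole of this category.

\begin{theorem*}[\ref{thm:Phi} and \ref{thm:Psi}]
For irrational $w$, each of the categories $\QHh\spitz{w}$ and $\Mod\Omega$ is equivalent to a full subcategory of the other which is closed under subobjects, quotients and coproducts.
\end{theorem*}

We also show that $\QHh\spitz{w}$ is not hereditary (Theorem~\ref{thm:not-hereditary}). This answers \cite[Question~9.5]{KL}.

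Apart from \cite{KL}, the closest earlier work is that of Harland and Prest \cite{HP}. For a tubular algebra over a countable algebraically closed field they obtained, at each irrational slope, $2^{\aleph_0}$ indecomposable pure-injective modules and a superdecomposable one. Their existence proofs use model-theoretic results which require countability; compare Corollary~\ref{cor:algebras}. As reported in \cite[Rem.~9.4]{KL}, Rapa \cite{Ra}, following ideas of \v{S}\v{t}ov\'{\i}\v{c}ek, constructed a simple object of the heart in the tubular case. Du, Jiang and Liu \cite{DJL} study direct limits of stable bundles along continued fractions and their endomorphism algebras. For complex elliptic curves the heart is Polishchuk's category of quasicoherent sheaves on a noncommutative torus \cite{Po}, and we borrow his real-valued rank and slope. To our knowledge, no parametrisation of all simple or of all injective objects of the heart has been given before.

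Two ideas come from other subjects. The passage from systems of vector spaces to modules over limits of matrix algebras is that of Smith \cite{Sm1,Sm2}. The overall strategy is modelled on the theory of $C^*$-algebras which are not of type~I, namely on Glimm's theorem \cite{Gl} and on Elliott's comparison of spectra \cite{El}. The main new step is Proposition~\ref{prop:key}, which turns linearly independent morphisms into jointly surjective ones.

Sections~\ref{sec:spectral} and~\ref{sec:Omega} contain what we need on spectral categories and on $\Omega$; no curves appear there. In Section~\ref{sec:heart} we study generation in the heart, and in Section~\ref{sec:independent} we prove Proposition~\ref{prop:key}. The two embeddings are constructed in Section~\ref{sec:embeddings}, and the parametrisation is deduced in Section~\ref{sec:main}. The last section treats heredity and tubular algebras.

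\subsection*{Notation}
Modules are right modules, unadorned tensor products are over $K$, and $0\in\NN$. Countable includes finite. An algebra is \emph{locally finite} if its finitely generated subalgebras are finite-dimensional. We write $\IE(X)$ and $\PE(X)$ for injective and pure-injective envelopes, $\Inj(\Bb)$ for the category of injective objects of $\Bb$, and $\Inj(R)$ for $\Inj(\Mod R)$. The Jacobson radical of an additive category is denoted by $\rad$. The class $\Prod(X)$ consists of the summands of powers of $X$. An object is \emph{superdecomposable} if it has no indecomposable summand. Statements in \cite{KL} are numbered as in the arXiv version.

\section{Spectral categories}\label{sec:spectral}
\emph{In this section and the next, $K$ is any field. Categories and functors are $K$-linear, and $\Bb$, $\Bb'$ are Grothendieck categories.}

\begin{definition}
Let $F\colon\Bb\ra\Bb'$ be an exact functor which commutes with coproducts and sends non-zero objects to non-zero objects.
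\begin{enumerate}
\item $F$ is a \emph{closed embedding} if, for all $M\in\Bb$, every subobject of $FM$ equals $FN$ for some $N\subseteq M$.
\item $F$ is a \emph{spectral embedding} if it preserves essential monomorphisms and, for all $M\in\Bb$, every subobject of $FM$ is an essential subobject of $FN$ for some $N\subseteq M$.
\end{enumerate}
\end{definition}

In either case $F$ is faithful, reflects isomorphisms, and preserves images and sums of subobjects.

\begin{lemma}\label{lem:closed}
A closed embedding $F$ is fully faithful and induces isomorphisms of lattices of subobjects. In particular, it is a spectral embedding, and its essential image is closed under subobjects, quotients and coproducts.
\end{lemma}
\begin{proof}
If $N,N'\subseteq M$ and $FN\subseteq FN'$, then $F((N+N')/N')=0$, so $N\subseteq N'$. This gives the claim on lattices. The graph of a morphism $h\colon FM\ra FM'$ equals $FN$ for some $N\subseteq M\oplus M'$. Let $p$, $p'$ be the projections from $N$ to $M$, $M'$. Then $Fp$ is invertible, hence so is $p$, and $h=F(p'p^{-1})$. The remaining claims follow.
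\end{proof}

\begin{numb}\label{nr:spec}
We recall a construction of Gabriel and Oberst \cite{GO}; see also \cite[Ch.~V]{St}. The \emph{spectral category} $\Spec\Bb$ has the same objects as $\Bb$, and its morphisms from $X$ to $Y$ form the space $\varinjlim\Hom_\Bb(X',Y)$, where $X'$ runs through the essential subobjects of $X$. It is a Grothendieck category in which all short exact sequences split. The canonical functor $P\colon\Bb\ra\Spec\Bb$ is left exact, commutes with coproducts, inverts essential monomorphisms and kills no non-zero object. It induces an equivalence
\[\Inj(\Bb)/\rad\;\simeq\;\Spec\Bb.\]
In particular, $PX\cong PY$ if and only if $\IE(X)\cong\IE(Y)$. The object $PX$ is simple if and only if $\IE(X)$ is indecomposable, and it has no simple subobject if and only if $\IE(X)$ is superdecomposable. The residue algebra of $\IE(X)$ is $\End(PX)$.
\end{numb}

\begin{lemma}\label{lem:induced}
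A spectral embedding $F\colon\Bb\ra\Bb'$ induces a closed embedding $\bar F\colon\Spec\Bb\ra\Spec\Bb'$ with $\bar FP=PF$.
\end{lemma}
\begin{proof}
The functor $\bar F$ exists because $F$ is exact and preserves essential monomorphisms. It is exact because exact sequences in $\Spec\Bb$ split. Like $F$ and $P$, it commutes with coproducts and kills no non-zero object. A subobject of $PFM$ is the kernel of a morphism represented by some $h\colon X\ra Y$ with $X$ essential in $FM$, so it equals $P(\Ker h)$. Now $\Ker h$ is essential in $FN$ for some $N\subseteq M$, and thus $P(\Ker h)=\bar FPN$.
\end{proof}

\subsection*{A Cantor--Bernstein argument}

\begin{proposition}\label{prop:CB}
Let $F\colon\Bb\ra\Bb'$ and $G\colon\Bb'\ra\Bb$ be spectral embeddings.
\begin{enumerate}
\item There are decompositions $\Spec\Bb=\Ss_1\times\Ss_2$ and $\Spec\Bb'=\Ss_1'\times\Ss_2'$ such that $\bar F$ and $\bar G$ restrict to equivalences $\Ss_1\ra\Ss'_1$ and $\Ss'_2\ra\Ss_2$. Hence there is an equivalence $\Xi\colon\Spec\Bb\ra\Spec\Bb'$.
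\item If $F$ and $G$ are closed embeddings, then $\Xi$ matches, up to isomorphism, the objects $PS$ with $S$ simple in $\Bb$ and the objects $PS'$ with $S'$ simple in $\Bb'$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Call a full subcategory $\Xx$ of a spectral category $\Ss$ a \emph{factor} if it is closed under isomorphisms, coproducts and summands. Let $\Xx^\perp$ consist of the objects with no non-zero summand in $\Xx$. The image of a morphism is a summand of both its source and its target. Therefore $\Xx^\perp$ is defined by either of the conditions $\Hom(\Xx,-)=0$ and $\Hom(-,\Xx)=0$, and it is a factor. The sum of all subobjects of a given object which lie in $\Xx$ is again in $\Xx$, and any complement lies in $\Xx^\perp$. Thus $\Ss=\Xx\times\Xx^\perp$.

A factor $\Xx$ is determined by the $\Xx$-component of a generator of $\Ss$, and intersections of factors are factors. So the factors form a complete lattice. By Lemmas~\ref{lem:closed} and~\ref{lem:induced}, the functors $\bar F$ and $\bar G$ map factors equivalently onto factors. The map $\Xx\mapsto(\bar G((\bar F\Xx)^\perp))^\perp$ preserves inclusions, so it has a fixed point $\Ss_1$ by the Knaster--Tarski theorem. Put $\Ss_1'=\bar F\Ss_1$, $\Ss'_2=(\Ss_1')^\perp$ and $\Ss_2=\bar G\Ss'_2$. Then $\Ss_1=\Ss_2^\perp$, as required.

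(2) A simple object of $\Spec\Bb$ lies in $\Ss_1$ or in $\Ss_2$. Up to isomorphism, it and its image under $\Xi$ therefore form a pair $(PM,PFM)$ or $(PGM',PM')$. An object $PM$ is isomorphic to $PS$ for some simple $S$ if and only if $M$ has a simple essential subobject. Closed embeddings preserve and reflect this property, by Lemma~\ref{lem:closed}.
\end{proof}

\section{Modules over the limit of matrix algebras}\label{sec:Omega}

\begin{numb}\label{nr:systems}
The following way of producing $\Omega$-modules is a variant of the one in \cite{Sm1}. Let $d_0,d_1,\dots$ be powers of $2$, all at least $2$, and put $s_n=d_0\cdots d_{n-1}$. By grouping tensor factors we write $\Omega$ as the union of the subalgebras
\[\Omega_n=\matring_{d_0}(K)\otimes\dots\otimes\matring_{d_{n-1}}(K)=\matring_{s_n}(K).\]
A \emph{system} $V$ consists of vector spaces $V_n$ and linear maps $\alpha_{n,i}\colon V_n\ra V_{n+1}$, for $n\in\NN$ and $1\le i\le d_n$. The space of rows $V_n^{s_n}=V_n\otimes K^{s_n}$ is an $\Omega_n$-module. If $(\epsilon_i)$ is the standard basis of $K^{d_n}$, the map
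\[V_n^{s_n}\ra V_{n+1}^{s_{n+1}},\qquad v\otimes\xi\mapsto\sum\nolimits_i\alpha_{n,i}(v)\otimes\xi\otimes\epsilon_i\]
is $\Omega_n$-linear. So $T(V)=\varinjlim V_n^{s_n}$ is an $\Omega$-module. The functor $T$ is exact and commutes with direct limits. We will use two immediate observations.
\begin{enumerate}
\item[(a)] In passing from stage $n$ to stage $n+1$, each entry $v$ of a row is replaced by the entries $\alpha_{n,1}(v),\dots,\alpha_{n,d_n}(v)$.
\item[(b)] If the entries of a row in $V_n^{s_n}$ span $W\subseteq V_n$, then the row generates the $\Omega_n$-module $W^{s_n}$.
\end{enumerate}
\end{numb}

\begin{example}\label{ex:points}
Let $\bz=(z_n)$ be a sequence of non-zero vectors $z_n=(z_{n,1},z_{n,2})\in K^2$. Take $d_n=2$, $V_n=K$ and $\alpha_{n,i}=z_{n,i}$. Then $S_\bz=T(V)$ is the union of the simple $\Omega_n$-modules $(K^2)^{\otimes n}$ along the maps $\xi\mapsto\xi\otimes z_n$, so it is simple. Given $0\ne u\in S_\bz$, for almost all $n$ the annihilator of $u$ in the $n$-th tensor factor of $\Omega$ is the annihilator of $z_n$. Hence $S_\bz\cong S_{\bz'}$ implies $Kz_n=Kz'_n$ for almost all $n$, and the converse is clear. These are the analogues of the point modules in \cite{Sm2}.
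\end{example}

\subsection*{Comparison with other algebras}

\begin{proposition}\label{prop:Theta}
For every $K$-algebra $R$ of countable dimension there is a spectral embedding $\Theta\colon\Mod R\ra\Mod\Omega$. If $R$ is locally finite, $\Theta$ can be chosen to be a closed embedding.
\end{proposition}
\begin{proof}
Write $R$ as the union of finite-dimensional subspaces $R_0\subseteq R_1\subseteq\cdots$ containing $1$. In the locally finite case, take them to be subalgebras. Choose a spanning family $r_{n,1}=1,r_{n,2},\dots,r_{n,d_n}$ of $R_n$, with $d_n\ge2$ a power of $2$. For an $R$-module $M$ let $\Theta M=T(V)$, where $V_n=M$ and $\alpha_{n,i}(v)=vr_{n,i}$. The functor $\Theta$ is exact and commutes with coproducts. The transition maps are injective, so $\Theta M\neq0$ for $M\ne0$.

Let $[v]_l\in\Theta M$ be the class of the row $(v,0,\dots,0)$ at stage $l$. Suppose that $u\in\Theta M$ is represented at stage $n$ by a row with an entry $v$. At stage $l>n$ the span of the entries of $u$ contains $vR_{l-1}$. Therefore
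\begin{equation}\label{eq:entry}
\text{for each }r\in R\text{ we have }[vr]_l\in u\Omega\text{ for all large }l.
\end{equation}
If $N\subseteq M$ is essential and $u\ne0$, we can choose $v$ and $r$ with $0\ne vr\in N$. Then \eqref{eq:entry} gives $u\Omega\cap\Theta N\ne0$, so $\Theta N$ is essential in $\Theta M$.

Let $Y\subseteq\Theta M$ be a submodule, and put $N=\{v\in M\mid [v]_l\in Y\text{ for all large }l\}$. By \eqref{eq:entry}, $N$ is a submodule and contains all entries of all rows representing elements of $Y$. Thus $Y\subseteq\Theta N$. Applying \eqref{eq:entry} with $r=1$ to a non-zero $u\in\Theta N$ shows that $Y$ is essential in $\Theta N$.

Finally, assume that the $R_n$ are subalgebras. Let $u\in\Theta N$ have entries $v_j\in N$ at stage $n$, and choose $l\ge n$ with $[v_j]_l\in Y$ for all $j$. At stage $l+1$ the entries of $[v_j]_l$ span $v_jR_l$, and those of $u$ lie in $\sum_jv_jR_n\cdots R_l=\sum_jv_jR_l$. By \ref{nr:systems}(b) we get $u\in Y$. Hence $Y=\Theta N$.
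\end{proof}

The next lemma is a version of the usual reduction of an algebra to two generators.

\begin{lemma}\label{lem:free}
For every $K$-algebra $R$ of countable dimension there is a closed embedding $\Mod R\ra\Mod K\spitz{x,y}$.
\end{lemma}
\begin{proof}
Let $r_0=0,r_1,r_2,\dots$ span $R$. Send $M$ to $M^{(\NN)}=\bigoplus_{i\ge0}M\epsilon_i$, with $\epsilon_{-1}=0$ and
\[(m\epsilon_i)x=m\epsilon_{i-1},\qquad (m\epsilon_i)y=m\epsilon_{i+1}+mr_i\epsilon_i.\]
Only the condition on submodules needs proof. Let $W$ be a submodule and $N=\{m\in M\mid m\epsilon_0\in W\}$. Applying a power of $x$ shows that the highest coefficient of any element of $W$ lies in $N$.

We claim that $N\epsilon_i\subseteq W$ and $Nr_i\subseteq N$ for all $i$. This is clear for $i=0$. If it holds for $i$, then applying $y$ gives $N\epsilon_{i+1}\subseteq W$, and $(m\epsilon_{i+1})(yx-1)=mr_{i+1}\epsilon_i$ gives $Nr_{i+1}\subseteq N$. So $N$ is an $R$-submodule with $N^{(\NN)}\subseteq W$. Removing highest terms one at a time yields $W=N^{(\NN)}$.
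\end{proof}

\begin{corollary}\label{cor:free}
There is an equivalence $\Inj(\Omega)/\rad\simeq\Inj(K\spitz{x,y})/\rad$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:CB} to the embeddings of Proposition~\ref{prop:Theta}, with $R=K\spitz{x,y}$, and of Lemma~\ref{lem:free}, with $R=\Omega$.
\end{proof}

\subsection*{Simple and injective modules}

\begin{proposition}\label{prop:numbers}
The following hold, modules being counted up to isomorphism.
\begin{enumerate}
\item There are exactly $|K|^{\aleph_0}$ simple $\Omega$-modules. Their endomorphism algebras are precisely the locally finite division algebras of countable dimension.
\item There are exactly $|K|^{\aleph_0}$ indecomposable injective $\Omega$-modules with zero socle.
\item Every division algebra of countable dimension, and every countably generated field extension of $K$, is the residue algebra of an indecomposable injective $\Omega$-module.
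\item There is a non-zero superdecomposable injective $\Omega$-module.
\end{enumerate}
\end{proposition}
\begin{proof}
Each indecomposable injective module is $\IE(\Omega/I)$ for a right ideal $I$, and $\Omega$ has at most $|K|^{\aleph_0}$ subspaces. This gives the upper bounds in (1) and (2).

(1) Fix $\sigma\colon\NN\ra\NN$ with all fibres infinite. For $a\in K^\NN$ put $z_n=(1,a_{\sigma(n)})$. By Example~\ref{ex:points}, different $a$ give non-isomorphic simple modules. The algebra $\End(\Omega/I)$ is a quotient of the subalgebra $\{r\in\Omega\mid rI\subseteq I\}$, so it is locally finite of countable dimension. Conversely, let $R$ be a division algebra with these properties. The closed embedding of Proposition~\ref{prop:Theta} sends $R$ to a simple module with endomorphism algebra $R$.

For the rest we use that $\bar\Theta$ is a closed embedding for every $R$ of countable dimension (Lemma~\ref{lem:induced}). So it preserves endomorphism algebras and lattices of subobjects, and is injective on isomorphism classes.

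(2) Let $R=K[t,t_0,t_1,\dots]$. For $a\in K^\NN$, the modules $R/(t_i-a_i\mid i\in\NN)$ become pairwise non-isomorphic simple objects of $\Spec(\Mod R)$, each with endomorphism algebra $K(t)$. Since $K(t)$ is not locally finite, the corresponding injective $\Omega$-modules have zero socle, by (1).

(3) If $R$ is a division algebra or a commutative domain, then $PR$ is simple, and its endomorphism algebra is $R$ or the field of fractions of $R$, respectively.

(4) Let $R=K\spitz{x,y}$. For $0\ne r\in R$ we have $rxR\oplus ryR\subseteq rR$. So $R$ has no uniform right ideal, and $PR$ has no simple subobject.
\end{proof}

\section{The heart at an irrational slope}\label{sec:heart}
\emph{From now on $\XX$ is a weighted noncommutative regular projective curve over $k$, in the sense of \cite[Sec.~4]{KL}, with $\chi'_{orb}(\XX)=0$. We write $\Hh=\coh\XX$ and $\QHh=\Qcoh\XX$, we let $K$ be the centre of $\Hh$, and we fix an irrational number $w$.}

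\subsection*{Background}
By \cite[Thm.~8.1]{KL}, every indecomposable coherent sheaf belongs to one of the categories $\bt_\alpha$ of semistable sheaves of slope $\alpha\in\QQ\cup\{\infty\}$, and $\Hom(\bt_\beta,\bt_\alpha)=0$ for $\alpha<\beta$. Each $\bt_\alpha$ is a non-zero uniserial length category whose components are tubes. A tube has finitely many simple objects, contains indecomposables of every length, and is stable under the Auslander--Reiten translation $\tau$. Rank and degree are $\tau$-invariant. Let $\ovp$ be the least common multiple of the weights and $\spitz{X,Y}=\dim_k\Hom(X,Y)-\dim_k\Ext^1(X,Y)$. The Riemann--Roch formula \cite[Sec.~8 and~13]{Ku} says that, for a constant $c>0$,
\begin{equation}\label{eq:RR}
\sum_{j=0}^{\ovp-1}\spitz{\tau^jX,Y}=c\,(\rk X\deg Y-\deg X\rk Y).
\end{equation}

Put $\bp_w=\bigcup_{\alpha<w}\bt_\alpha$ and $\bq_w=\bigcup_{\alpha>w}\bt_\alpha$. The class $\Mm(w)$ of sheaves \emph{of slope $w$} consists of the $M\in\QHh$ with $\Hom(\bq_w,M)=0=\Hom(M,\bp_w)$. Let $(\Qq_w,\Cc_w)$ be the torsion pair in $\QHh$ with $\Cc_w=\{M\mid\Hom(\bq_w,M)=0\}$. The heart $\QHh\spitz{w}\subseteq\Dd(\QHh)$ consists of the complexes with $H^0\in\Cc_w$, $H^1\in\Qq_w$ and no other cohomology. We abbreviate
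\[\Gg=\QHh\spitz{w},\qquad\Aa=\Hh\spitz{w}=\add(\bq_w[-1]\cup\bp_w),\]
and use the following results of \cite{KL}.
\begin{enumerate}
\item[(H1)] $\Gg$ is a locally coherent Grothendieck category whose finitely presented objects form $\Aa$. It has the torsion pair $(\Cc_w,\Qq_w[-1])$. The category $\Aa$ is Hom-finite and hereditary with $\Dd^b(\Aa)=\Dd^b(\Hh)$, and $\bp_w$ generates $\QHh$ (\cite[Sec.~8 and Prop.~9.1]{KL}).
\item[(H2)] For $X\in\Aa$ and $Y\in\Gg$ we have $\D\Ext^1_\Gg(X,Y)\cong\Hom_\Gg(Y,\tau X)$, where $\D=\Hom_k(-,k)$ (\cite[proof of Prop.~9.6]{KL}).
\item[(H3)] $\Inj(\Gg)=\Prod(\bW_w)=\Pinj(w)$. The minimal cotilting sheaf $\bW_w$ is the injective envelope in $\Gg$ of the direct sum of a set of representatives of the simple objects (\cite[Cor.~3.18, Rem.~8.7, Cor.~8.9, Prop.~9.3]{KL}).
\end{enumerate}
\emph{Unless stated otherwise, subobjects, quotients, direct limits and $\Ext$ are taken in $\Gg$.} By (H1), every subobject of an object of $\Aa$ is a directed union of objects of $\Aa$.

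The next lemma makes explicit some arguments from \cite[Prop.~8.8 and~9.6]{KL}.

\begin{lemma}\label{lem:slope}
An object $M\in\Gg$ lies in $\Mm(w)$ if and only if $\Hom(M,\Aa)=0$. In this case its injective envelope in $\Gg$ is its pure-injective envelope in $\QHh$.
\end{lemma}
\begin{proof}
Sheaves of slope $w$ clearly satisfy the condition. Conversely, let $\Hom(M,\Aa)=0$, and let $M'[-1]$ with $M'\in\Qq_w$ be the torsionfree quotient of $M$. Then $\Hom(M'[-1],\Aa)=0$, so (H2) gives $\Hom(X,M')=\Ext^1(X,M'[-1])=0$ for $X\in\bp_w$. Hence $M'=0$, and $M\in\Mm(w)$.

It follows that all terms of $0\ra M\ra\IE(M)\ra C\ra0$ have slope $w$, so this sequence is exact in $\QHh$ too. It is pure there, since $\Ext^1(\bp_w,M)=0=\Hom(\bq_w,C)$. Thus $\PE(M)$ is a summand of $\IE(M)$ containing $M$. Its complement is zero because $M$ is essential in $\IE(M)$.
\end{proof}

\subsection*{Levels}
Following \cite{Po}, we consider the additive function $\rho=w\rk-\deg$, which is positive on the non-zero objects of $\Aa$. The \emph{level} of an indecomposable $X\in\Aa$ is $\nu(X)=\rk X/\rho(X)$. If $X$ lies in $\bt_\alpha$ or $\bt_\alpha[-1]$, then $\nu(X)=1/(w-\alpha)$, to be read as $0$ for $\alpha=\infty$. So the indecomposables of a given level form a single tubular family, the levels are unbounded in both directions, and $\Hom(X,Y)=0$ if $\nu(X)>\nu(Y)$. By (H2), $\Ext^1(X,Y)=0$ if $\nu(X)<\nu(Y)$. The \emph{levels} of an arbitrary object of $\Aa$ are those of its indecomposable summands.

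For an indecomposable $U\in\Aa$ put $\ovU=\bigoplus_{j=0}^{\ovp-1}\tau^jU$. For indecomposable $Y\in\Aa$, formula \eqref{eq:RR} gives
\begin{equation}\label{eq:hom}
\begin{aligned}
\dim_k\Hom(\ovU,Y)&=c\,\rho(U)\rho(Y)\,(\nu(Y)-\nu(U))&&\text{if }\nu(Y)>\nu(U),\\
\dim_k\Hom(Y,\ovU)&=c\,\rho(U)\rho(Y)\,(\nu(U)-\nu(Y))&&\text{if }\nu(Y)<\nu(U).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:generation}
For every tube $\Uu$ in $\Aa$ there is a constant $C>0$ such that the following hold for all indecomposable $U\in\Uu$ and $Y\in\Aa$.
\begin{enumerate}
\item If $\nu(Y)-\nu(U)>C/\rho(U)$, then $Y$ is a quotient of a finite power of $\ovU$.
\item If $\nu(U)-\nu(Y)>C/\rho(U)$, then $Y$ is a subobject of a finite power of $\ovU$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bt$ be the tubular family containing $\Uu$. Let $b$ be the maximum of $\dim_k\End(Z)/\rho(Z)$ over the simple objects $Z$ of $\Uu$, and put $C=\ovp b/c$. Since $\tau^jU$ is uniserial in $\bt$, both $\Hom(\tau^jU,Z)$ and $\Hom(Z,\tau^jU)$ have dimension at most $b\rho(Z)$ for every simple object $Z$ of $\bt$. Induction on length gives
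\[\dim_k\Hom(\ovU,Z)\le cC\rho(Z)\quad\text{and}\quad\dim_k\Hom(Z,\ovU)\le cC\rho(Z)\qquad\text{for all }Z\in\bt.\]

(1) Let $I\subseteq Y$ be the sum of the images of all morphisms $\ovU\ra Y$. It is a quotient of a finite power of $\ovU$. So $I=I_0\oplus I_1$, where $I_0\in\bt$ and all levels of $I_1$ exceed $\nu(U)$. Put $Y'=Y/I_1$. As $\Ext^1(\ovU,I_1)=0$, every morphism $\ovU\ra Y'$ lifts to $Y$, and therefore has image in $I/I_1\cong I_0$. All levels of $Y'$ are at least $\nu(Y)$. Using \eqref{eq:hom} we obtain
\[c\,\rho(U)\rho(Y')(\nu(Y)-\nu(U))\le\dim_k\Hom(\ovU,Y')\le cC\rho(I_0)\le cC\rho(Y').\]
The hypothesis forces $\rho(Y')=0$. Hence $Y'=0$ and $I=Y$.

(2) This is the same argument in the opposite category, with $-\nu$ in place of $\nu$.
\end{proof}

Note that $\rho(U)$ is unbounded as $U$ runs through the indecomposables of a tube.

\subsection*{Subquotients}
Part (1) of the following is \cite[Prop.~9.1(2)]{KL}; we include a short proof.

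\begin{proposition}\label{prop:subquotient}
\begin{enumerate}
\item The abelian category $\Aa$ has no simple object.
\item If $0\ne E\in\Aa$, then every object of $\Aa$ is a subquotient in $\Aa$ of a finite power of $E$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $U$ were simple, $\ovU$ would be semisimple, and each indecomposable quotient of a finite power of $\ovU$ would have level $\nu(U)$. This contradicts Lemma~\ref{lem:generation}(1).

(2) We first show that if a class $\Yy\subseteq\Aa$ is closed under subquotients and contains a non-zero object, then the same is true of $\Yy\cap\tau^{-1}\Yy$. Take an indecomposable $X\in\Yy$. By (1) there is a non-split exact sequence $0\ra X'\ra X\ra X''\ra0$ in $\Aa$. By (H2) there is a non-zero morphism $\tau^{-1}X'\ra X''$. Its image lies in $\Yy\cap\tau^{-1}\Yy$.

Let $\Xx$ be the class of subquotients of finite powers of $E$. It is closed under subquotients and finite direct sums. By iterating the previous step we find an indecomposable $U\in\bigcap_{j=0}^{\ovp-1}\tau^{-j}\Xx$, so that $\ovU\in\Xx$. By Lemma~\ref{lem:generation}(1), $\Xx$ contains all tubes of sufficiently large level. Given an indecomposable $Y$, choose such a tube of level greater than $\nu(Y)$. Lemma~\ref{lem:generation}(2), applied to a sufficiently long indecomposable in this tube, gives $Y\in\Xx$.
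\end{proof}

\begin{lemma}\label{lem:centre}
The centre of $\Aa$ is $K$. It is a finite field extension of $k$ and embeds in the endomorphism ring of every non-zero coherent sheaf.
\end{lemma}
\begin{proof}
A natural endomorphism of the identity of a hereditary abelian category extends termwise to the bounded derived category. This is its only extension commuting with the shift, since every complex is isomorphic to the sum of its shifted cohomologies. As $\Dd^b(\Aa)=\Dd^b(\Hh)$, the centres of $\Aa$ and $\Hh$ agree. An element of $K$ which vanishes on a non-zero $E\in\Aa$ vanishes on all subquotients of powers of $E$, so it is zero by Proposition~\ref{prop:subquotient}. Thus $K$ embeds in $\End(E)$, and hence in the endomorphism ring of every non-zero object of $\Dd^b(\Hh)$. If $E$ is simple in a tube, then $\End(E)$ is a finite-dimensional division $k$-algebra. So $K$ is a field, finite over $k$.
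\end{proof}

The action of $K$ extends to $\QHh$ and to its derived category. We regard $\Gg$ as a $K$-linear category in this way.

\subsection*{Generators}
We need an ample sequence, in the spirit of \cite{Po2}, whose morphisms are generated by those between neighbouring terms.

\begin{lemma}\label{lem:ample}
There are objects $G_n\in\Aa$ and epimorphisms $\pi_n=(p_{n,1},\dots,p_{n,d_n})\colon G_{n+1}^{d_n}\ra G_n$ $(n\in\NN)$, with each $d_n\ge2$ a power of $2$, such that the following hold.
\begin{enumerate}
\item Given $Y\in\Aa$, for all large $l$ we have $\Ext^1(G_l,Y)=0$ and $Y$ is a quotient of a finite power of $G_l$. In particular, the $G_n$ generate $\Gg$.
\item For $l>n$ the composites $p_{n,i_n}\cdots p_{l-1,i_{l-1}}$ span $\Hom(G_l,G_n)$ over $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a real number $t$, choose a tube of level less than $t$. By Lemma~\ref{lem:generation}(1), it contains an object $G(t)=\ovU$ such that each object of $\Aa$ with all levels at least $t$ is a quotient of a finite power of $G(t)$.

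We put $G_n=G(t_n)$, where $t_0=0$ and the $t_n$ are chosen inductively. Take $t_{n+1}<t_n-1$ smaller than all levels of $G_n$ and of $\Ker\pi_m$ for $m<n$. Then let $p_{n,1},\dots,p_{n,d_n}$ be a spanning family of $\Hom(G_{n+1},G_n)$ of the required size. The morphism $\pi_n$ is an epimorphism, and (1) holds because $t_n\ra-\infty$. For $l\ge n+2$ we have $\Ext^1(G_l,\Ker\pi_n)=0$, so every morphism $G_l\ra G_n$ factors through $\pi_n$. Now (2) follows by induction on $l-n$.
\end{proof}

\section{Linearly independent morphisms}\label{sec:independent}
A non-zero finitely generated object has a maximal subobject, so $\Gg$ has simple objects. We fix one, $S$, and put $\Delta=\End(S)$.

\begin{lemma}\label{lem:faithful}
The functor $\Hom(-,S)$ is exact and faithful on $\Aa$, and $\dim_\Delta\Hom(E,S)\ge2$ for $0\ne E\in\Aa$.
\end{lemma}
\begin{proof}
A simple subobject of an object of $\Aa$ is finitely generated, so it would lie in $\Aa$. Hence $\Hom(S,\Aa)=0$ by Proposition~\ref{prop:subquotient}(1), and $\Ext^1(\Aa,S)=0$ by (H2). This proves exactness. The objects of $\Aa$ killed by $\Hom(-,S)$ are therefore closed under subquotients and finite sums. They do not exhaust $\Aa$, because $\Aa$ generates $\Gg$. By Proposition~\ref{prop:subquotient}(2) they are all zero, which gives faithfulness. The last claim follows, since $E$ is not simple in $\Aa$.
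\end{proof}

\begin{lemma}\label{lem:scalar}
Let $E\in\Aa$ and $\delta\in\End(E)$. If $\delta(N)\subseteq N$ for all subobjects $N\in\Aa$ of $E$, then $\delta\in K\cdot1_E$.
\end{lemma}
\begin{proof}
We may assume $E\ne0$. Taking directed unions, we see that $\delta$ preserves all subobjects of $E$ in $\Gg$. So for each non-zero $f\colon E\ra S$ there is $z_f\in\Delta$ with $f\delta=z_ff$. If $f$ and $f'$ are independent over $\Delta$, then $z_f=z_{f+f'}=z_{f'}$. Since $\dim_\Delta\Hom(E,S)\ge2$, it follows that $z=z_f$ does not depend on $f$.

Call $X\in\Aa$ \emph{good} if there is $\delta_X\in\End(X)$ with $f\delta_X=zf$ for all $f\colon X\ra S$. By faithfulness $\delta_X$ is unique, and $h\delta_X=\delta_Yh$ for every morphism $h\colon X\ra Y$ between good objects. Finite sums of good objects are good.

Let $0\ra X'\xrightarrow{i}X\xrightarrow{q}X''\ra0$ be exact in $\Aa$ with $X$ good. For all $f\colon X''\ra S$ we have $fq\delta_Xi=zfqi=0$. Thus $q\delta_Xi=0$, and $\delta_X$ induces endomorphisms $\delta'$ of $X'$ and $\delta''$ of $X''$. From $f\delta''q=zfq$ we see that $X''$ is good. Any $f'\colon X'\ra S$ equals $gi$ for some $g\colon X\ra S$, by Lemma~\ref{lem:faithful}, and then $f'\delta'=g\delta_Xi=zf'$. So $X'$ is good.

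As $E$ is good, Proposition~\ref{prop:subquotient}(2) shows that all objects of $\Aa$ are good. The family $(\delta_X)$ belongs to the centre of $\Aa$, which is $K$, and $\delta_E=\delta$.
\end{proof}

For complex elliptic curves, a statement related to the next one is proved in \cite[Sec.~1.3]{Po}, using generic morphisms between stable bundles.

\begin{lemma}\label{lem:supplement}
Let $A,E\in\Aa$.
\begin{enumerate}
\item For every non-zero subobject $I\in\Aa$ of $E$ there is a subobject $N\in\Aa$ of $E$ with $N+I=E$, $N\cap I\ne0$ and $\Hom(A,N)=0$.
\item $E$ is the sum of two subobjects $N_1,N_2\in\Aa$ with $\Hom(A,N_1)=0=\Hom(A,N_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first two conditions hold for $N=E$. Among the subobjects in $\Aa$ which satisfy them, choose $N$ with $\dim_k\Hom(A,N)$ minimal. Suppose that $g\colon A\ra N$ is non-zero. By Lemma~\ref{lem:faithful}, the conditions $fg=0$ and $f(N\cap I)=0$ define two proper subgroups of $\Hom(N,S)$. Choose $f$ outside their union.

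Then $f$ maps $N\cap I$ onto $S$. So $\Ker f+(N\cap I)=N$, and $\Ker f+I=E$. Moreover $\Ker f\cap I\ne0$, because $N\cap I$ lies in $\Aa$ and hence is not simple. Write $\Ker f$ as a directed union of subobjects $N'\in\Aa$. Since $E$ is finitely generated, a sufficiently large $N'$ satisfies $N'+I=E$ and $N'\cap I\ne0$. But $g$ does not factor through $N'\subseteq N$, contradicting minimality.

(2) We may assume $E\ne0$. Apply (1) with $I=E$ to get $N_1\ne0$, and then with $I=N_1$ to get $N_2$.
\end{proof}

We come to the central step. The induction follows the pattern of the proof of Jacobson's density theorem.

\begin{proposition}\label{prop:key}
Let $g_1,\dots,g_d\colon A\ra E$ be $K$-linearly independent morphisms in $\Aa$, with $d\ge1$. Then there is an epimorphism $f\colon E\ra E'$ in $\Aa$ with $E'\ne0$ such that $(fg_1,\dots,fg_d)\colon A\ra(E')^d$ is an epimorphism.
\end{proposition}
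\begin{proof}
By a \emph{reduction} we mean replacing $E$ by $E/N$, and each $g_i$ by its composite with the projection, where $N\in\Aa$ is a subobject with $\Hom(A,N)=0$. A reduction keeps the $g_i$ linearly independent, and so keeps $E$ non-zero. It also preserves the property that
\[g=(g_1,\dots,g_r)\colon A\ra E^r\]
is an epimorphism. This property is trivial for $r=0$. We assume it for some $r<d$ and obtain it for $r+1$ after at most two reductions.

We first arrange that $g_{r+1}(\Ker g)\ne0$. If this fails, then $g_{r+1}=\sum_{i\le r}\delta_ig_i$ with $\delta_i\in\End(E)$. By linear independence, some $\delta_j$ is not in $K\cdot1_E$. By Lemma~\ref{lem:scalar} there is a subobject of $E$ in $\Aa$ which $\delta_j$ does not preserve. Write it as a sum of two subobjects as in Lemma~\ref{lem:supplement}(2). One of these, say $N$, satisfies $\delta_j(N)\not\subseteq N$. After reduction by $N$, the kernel of $g$ becomes $g^{-1}(N^r)$. Since $g$ is an epimorphism,
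\[g_{r+1}(g^{-1}(N^r))=\sum\nolimits_{i\le r}\delta_i(N)\not\subseteq N.\]
So this reduction has the desired effect.

We may now assume that $I=g_{r+1}(\Ker g)$ is non-zero. By Lemma~\ref{lem:supplement}(1) we can reduce by a subobject $N$ with $N+I=E$. After that, $g_{r+1}$ maps $\Ker g$ onto $E$. The image of $(g,g_{r+1})\colon A\ra E^r\oplus E$ then contains $0\oplus E$ and projects onto $E^r$, so it is all of $E^{r+1}$.
\end{proof}

\section{The two embeddings}\label{sec:embeddings}
We fix $G_n$ and $\pi_n$ as in Lemma~\ref{lem:ample}.

\subsection*{From modules to sheaves}
For a vector space $V$ and $E\in\Gg$, the object $V\otimes E$ is a coproduct of copies of $E$. It is exact in $V$, and $\Hom(A,V\otimes E)=V\otimes\Hom(A,E)$ for $A\in\Aa$.

We define non-zero objects $E_n\in\Aa$ and morphisms $f_{n,1},f_{n,2}\colon E_n\ra E_{n+1}$ inductively. Let $E_0$ be any non-zero bundle in $\bp_w$. Given $E_n$, put
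\[A_n=E_n\oplus G_0\oplus\dots\oplus G_n\]
and choose a $K$-basis $g_1,\dots,g_d$ of $\Hom(A_n,E_n)$. Composing with the two inclusions $E_n\ra E_n^2$ gives $2d$ linearly independent morphisms $A_n\ra E_n^2$. Proposition~\ref{prop:key} provides an epimorphism $(f_{n,1},f_{n,2})\colon E_n^2\ra E_{n+1}\ne0$ such that
\begin{equation}\label{eq:epi}
(f_{n,j}\,g_i)_{i,j}\colon A_n\ra E_{n+1}^{2d}\quad\text{is an epimorphism.}
\end{equation}
All levels of $E_n$ are positive, so the $E_n$ are vector bundles in $\add\bp_w$.

In this subsection $\Omega_n=\matring_2(K)^{\otimes n}$. Let $e^{(n)}_{ij}$ be the matrix units in the $n$-th tensor factor of $\Omega$, for $n\in\NN$, and put $e_n=e^{(0)}_{11}\cdots e^{(n-1)}_{11}\in\Omega_n$, with $e_0=1$. For an $\Omega$-module $M$ let $\beta_{n,j}\colon Me_n\ra Me_{n+1}$ be right multiplication by $e^{(n)}_{j1}$. We define
\[\Phi M=\varinjlim\,(Me_n\otimes E_n,\ \phi_n),\qquad\phi_n=\beta_{n,1}\otimes f_{n,1}+\beta_{n,2}\otimes f_{n,2}.\]

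\begin{theorem}\label{thm:Phi}
The functor $\Phi\colon\Mod\Omega\ra\Gg$ is a closed embedding, and each $\Phi M$ is a sheaf of slope $w$.
\end{theorem}
\begin{proof}
By construction $\Phi$ is exact and commutes with coproducts. Let $\lambda_n\colon Me_n\otimes E_n\ra\Phi M$ be the canonical morphisms. For a subspace $V\subseteq Me_n$ put $V^+=\beta_{n,1}(V)+\beta_{n,2}(V)$. Applying this operation $l-n$ times gives $V\Omega_le_l$, because $e_n\Omega_le_l$ is spanned by the products $e_ne^{(n)}_{j_n1}\cdots e^{(l-1)}_{j_{l-1}1}$.

(1) Write a morphism $g\colon A_n\ra Me_n\otimes E_n$ as $\sum_im_i\otimes g_i$, and let $V$ be the span of the $m_i$. Then
\[\phi_ng=\sum\nolimits_{i,j}\beta_{n,j}(m_i)\otimes f_{n,j}\,g_i.\]
This is the epimorphism \eqref{eq:epi} followed by $u\otimes1$, where $u\colon K^{2d}\ra Me_{n+1}$ sends the standard basis to the elements $\beta_{n,j}(m_i)$. Hence the image of $\phi_ng$ is $V^+\otimes E_{n+1}$.

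(2) Apply (1) to $g=m\otimes q$, where $q\colon A_n\ra E_n$ is the projection. This gives $\phi_n(Km\otimes E_n)=(Km)^+\otimes E_{n+1}$. Summing over $m$ and iterating, we get
\begin{equation}\label{eq:image}
\phi_{l-1}\cdots\phi_n(V\otimes E_n)=V\Omega_le_l\otimes E_l
\end{equation}
for every subspace $V\subseteq Me_n$ and every $l>n$.

(3) Let $M\ne0$. Since $1\in\Omega_le_l\Omega_l$, for $0\ne m\in M$ all the spaces $m\Omega_le_l$ are non-zero. By \eqref{eq:image}, the morphism $m\otimes1\colon E_0\ra M\otimes E_0$ remains non-zero at every stage. As $E_0$ is finitely presented, $\Phi M\ne0$.

(4) We claim that $\lambda_n(V\otimes E_n)=\Phi(V\Omega)$ for every subspace $V\subseteq Me_n$. The inclusion $\subseteq$ is clear. The object $\Phi(V\Omega)$ is the sum of the subobjects $\lambda_s(Km\otimes E_s)$ with $s\in\NN$ and $m\in V\Omega e_s$. Given such an $m$, choose $l>n,s$ with $m\in V\Omega_l$. Then $m\Omega_le_l\subseteq V\Omega_le_l$, and \eqref{eq:image} gives $\lambda_s(Km\otimes E_s)\subseteq\lambda_n(V\otimes E_n)$.

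(5) Every subobject of $\Phi M$ is a sum of images of morphisms $h\colon G_j\ra\Phi M$. Such an $h$ factors through $\lambda_n$ for some $n\ge j$. Since $G_j$ is a summand of $A_n$, the image of $h$ is that of $\lambda_ng=\lambda_{n+1}\phi_ng$ for some $g$ as in (1). By (1) and (4) it equals $\Phi(V^+\Omega)$. As $\Phi$ preserves sums of subobjects, it is a closed embedding.

(6) Suppose there is a non-zero morphism from $\Phi M$ to an object of $\Aa$. Its image contains a non-zero object of $\Aa$. By Lemma~\ref{lem:closed} and Proposition~\ref{prop:subquotient}(2), the essential image of $\Phi$ then contains $\Aa$, and hence all of $\Gg$. So $\Phi$ is an equivalence, and $X=\Phi\Omega$ is a non-zero finitely presented projective object. But $\Ext^1(X,\tau X)\ne0$ by (H2). Therefore $\Hom(\Phi M,\Aa)=0$, and Lemma~\ref{lem:slope} applies.
\end{proof}

\begin{example}
Let $S_\bz$ be as in Example~\ref{ex:points}, and let $m_n\in S_\bz e_n$ be the class of $\epsilon_1^{\otimes n}$. Then $\beta_{n,j}(m_n)=z_{n,j}m_{n+1}$, so the objects $Km_n\otimes E_n$ form a subsystem. By step (4) above,
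\[\Phi S_\bz\cong\varinjlim\,(E_n,\ z_{n,1}f_{n,1}+z_{n,2}f_{n,2}).\]
Thus every sequence of points of $\mathbb{P}^1(K)$ yields a simple object of $\Gg$ as a direct limit of vector bundles. Two sequences yield isomorphic objects exactly when they eventually agree.
\end{example}

\subsection*{From sheaves to modules}
We now use \ref{nr:systems} with the numbers $d_n$ of Lemma~\ref{lem:ample}. For $X\in\Gg$ let $V$ be the system with $V_n=\Hom(G_n,X)$ and $\alpha_{n,i}(h)=hp_{n,i}$. We define
\[\Psi X=T(V)=\varinjlim\Hom(G_n^{s_n},X).\]

\begin{theorem}\label{thm:Psi}
The functor $\Psi\colon\Gg\ra\Mod\Omega$ is a closed embedding.
\end{theorem}
\begin{proof}
The functor is left exact, and it commutes with direct limits and coproducts because the $G_n$ are finitely presented. It is exact on $\Aa$ by Lemma~\ref{lem:ample}(1). In a locally coherent category every short exact sequence is a direct limit of short exact sequences of finitely presented objects, so $\Psi$ is exact. The transition maps are injective because the $\pi_n$ are epimorphisms. Since the $G_n$ generate $\Gg$, we have $\Psi X\ne0$ for $X\ne0$.

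Let an element $[u]\in\Psi X$ be represented by $u\colon B\ra X$, where $B=G_n^{s_n}$, and let $Y$ be the image of $u$. By Lemma~\ref{lem:ample}(2) and \ref{nr:systems}(a), the entries of $[1_B]\in\Psi B$ at any stage $l>n$ span $\Hom(G_l,B)$. So $[1_B]$ generates $\Psi B$, by \ref{nr:systems}(b). Applying $\Psi u$ gives $[u]\Omega=\Psi Y$. Thus every cyclic submodule of $\Psi X$, and hence every submodule, is the image under $\Psi$ of a subobject of $X$.
\end{proof}

\section{Pure-injective sheaves of irrational slope}\label{sec:main}

\subsection*{The parametrisation}

\begin{theorem}\label{thm:main}
For every irrational $w$ there are $K$-linear equivalences
\[\Pinj(w)/\rad\;\simeq\;\Inj(\Omega)/\rad\;\simeq\;\Inj(K\spitz{x,y})/\rad.\]
The first induces a bijection $Q\mapsto Q_w$ from the isomorphism classes of injective $\Omega$-modules to those of pure-injective sheaves of slope $w$, with the following properties.
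\begin{enumerate}
\item It preserves finite direct sums and residue algebras. The sheaf $Q_w$ is indecomposable, or superdecomposable, if and only if $Q$ is.
\item It sends the minimal injective cogenerator of $\Mod\Omega$ to $\bW_w$. The indecomposable summands of $\bW_w$ are the sheaves $\IE(M)_w$ with $M$ a simple $\Omega$-module.
\item Every $Q$ has a decomposition $Q=Q'\oplus Q''$ with $Q'_w\cong\PE(\Phi Q')$ and $Q''\cong\IE(\Psi(Q''_w))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:CB}, applied to the closed embeddings $\Phi$ and $\Psi$, gives an equivalence $\Xi\colon\Spec(\Mod\Omega)\ra\Spec\Gg$. By \ref{nr:spec} and (H3), its source is $\Inj(\Omega)/\rad$ and its target is $\Pinj(w)/\rad$. The second equivalence is Corollary~\ref{cor:free}. We define $Q_w$ by $PQ_w\cong\Xi PQ$. Bijectivity and (1) follow from \ref{nr:spec}, and (3) follows from Proposition~\ref{prop:CB}(1) and Lemma~\ref{lem:slope}.

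For (2), let $(M_i)$ represent the simple $\Omega$-modules. By Proposition~\ref{prop:CB}(2) we have $\Xi PM_i\cong PS_i$, where $(S_i)$ represents the simple objects of $\Gg$. Since $P$ and $\Xi$ commute with coproducts, $\IE(\bigoplus M_i)_w\cong\IE(\bigoplus S_i)$, which is $\bW_w$ by (H3). Every simple subobject of $\bigoplus PS_i$ is isomorphic to some $PS_i$. This identifies the indecomposable summands.
\end{proof}

\begin{corollary}\label{cor:list}
A sheaf over $\XX$ is indecomposable and pure-injective if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item an indecomposable coherent sheaf;
\item a generic, Pr\"ufer or adic sheaf of some slope in $\QQ\cup\{\infty\}$;
\item a sheaf $Q_w$, where $w$ is irrational and $Q$ is an indecomposable injective $\Omega$-module.
\end{enumerate}
In case (3), the sheaf determines $w$ and the isomorphism class of $Q$.
\end{corollary}
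\begin{proof}
By \cite[Thm.~8.11]{KL}, the indecomposable pure-injective sheaves are those in (1) and (2) together with the indecomposable objects of $\Prod(\bW_w)$ for irrational $w$. Non-zero sheaves of different slopes are not isomorphic (\cite[Thm.~8.2]{KL}). Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection*{Cardinalities and residue algebras}

\begin{corollary}\label{cor:numbers}
Let $w$ be irrational.
\begin{enumerate}
\item Up to isomorphism, $\bW_w$ has exactly $|k|^{\aleph_0}$ indecomposable summands. Their residue algebras are precisely the locally finite division $K$-algebras of countable dimension.
\item Up to isomorphism, exactly $|k|^{\aleph_0}$ indecomposable pure-injective sheaves of slope $w$ are not summands of $\bW_w$.
\item Every division $K$-algebra of countable dimension, and every countably generated field extension of $K$, is the residue algebra of an indecomposable pure-injective sheaf of slope $w$.
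\item There is a non-zero superdecomposable pure-injective sheaf of slope $w$.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:numbers}. Note that the residue algebra of $\IE(M)$ is $\End(M)$ if $M$ is simple, and that $|K|^{\aleph_0}=|k|^{\aleph_0}$.
\end{proof}

For instance, let $k$ be algebraically closed. Then every indecomposable summand of $\bW_w$ has residue algebra $k$. Nevertheless, the function field of every irreducible variety over $k$ is the residue algebra of an indecomposable summand of a power of $\bW_w$.

\section{Further consequences}

\subsection*{The heart is not hereditary}

\begin{theorem}\label{thm:not-hereditary}
For every irrational $w$, the category $\QHh\spitz{w}$ has global dimension $2$, and the torsion pair $(\Qq_w,\Cc_w)$ in $\Qcoh\XX$ does not split.
\end{theorem}
\begin{proof}
It is shown in \cite[Sec.~9]{KL} that $\Ext^3_\Gg$ vanishes, and that $\Gg$ is hereditary if and only if the torsion pair splits (\cite[Prop.~9.8]{KL}). So it suffices to show $\Ext^2_\Gg\neq0$.

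Let $0\ne E\in\Aa$, and choose a proper non-zero subobject $N_0\in\Aa$. By Lemma~\ref{lem:supplement}, $E/N_0$ has a non-zero subobject $E'\in\Aa$ with $\Hom(\tau^{-1}N_0,E')=0$. By (H2) this means $\Ext^1(E',N_0)=0$, so $N_0\oplus E'$ embeds in $E$. (The same splitting device appears in \cite[Sec.~1.3]{Po}.) Repeating this with $E'$, we obtain a subobject $N=\bigoplus_{n\in\NN}N_n$ of $E$ with $0\ne N_n\in\Aa$.

By (H2) there are non-zero classes $\xi_n\in\Ext^1(N_n,\tau N_n)$. Put $X=\bigoplus_n\tau N_n$, and let $\xi\in\Ext^1(N,X)$ be the direct sum of the $\xi_n$. Suppose that $\xi$ is the restriction of some $\eta\in\Ext^1(E,X)$. The heart is closed under coproducts in $\Dd(\QHh)$, and $E$ is compact there (\cite[2.9]{KL}). So the image of $\eta$ in $\Ext^1(E,\tau N_n)$ is zero for almost all $n$. But this image restricts to $\xi_n$ on $N_n$, a contradiction. Hence $\xi$ has non-zero image in $\Ext^2(E/N,X)$.
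\end{proof}

\subsection*{Tubular algebras}

\begin{corollary}\label{cor:algebras}
Let $\XX$ be tubular over any field $k$, let $T$ be a tilting bundle, and put $\Lambda=\End(T)$. Let $w$ be irrational, and either larger than the slopes of all indecomposable summands of $T$, or smaller than all of them. Then $\Hom(T,-)$, respectively $\Ext^1_{\QHh}(T,-)$, embeds $\Pinj(w)$ fully into the category of pure-injective $\Lambda$-modules. In particular, $\Lambda$ has a non-zero superdecomposable pure-injective module, and it has indecomposable pure-injective modules with all the residue algebras in Corollary~\ref{cor:numbers}(3).
\end{corollary}
\begin{proof}
On $\Mm(w)$ the functor agrees, up to shift, with the equivalence $\mathbf{R}\!\Hom(T,-)\colon\Dd(\QHh)\ra\Dd(\Mod\Lambda)$, so it is fully faithful. Let $M\in\Pinj(w)$. By \cite[2.9 and Lem.~2.10]{KL}, each summation map $M^{(I)}\ra M$ factors through the canonical map from the coproduct to the product in $\Dd(\QHh)$. The equivalence preserves this property. Products and coproducts of modules agree with those in $\Dd(\Mod\Lambda)$, and for modules the property characterises pure-injectivity (\cite[Prop.~2.4]{KL}). The last assertion follows from Corollary~\ref{cor:numbers}, since the properties in question depend only on endomorphism rings.
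\end{proof}

\end{document}
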